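\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\LIS}{LIS}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Sanov theorem for increasing subsequences]{A Sanov theorem for increasing subsequences, and the shape of permutations without long ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle at speed $n$ for the diagram of a random permutation, jointly with the lengths of the longest increasing subsequences in all its lower left corners. The rate function is the integral of an explicit local cost. It is the same for uniform permutations, Ewens permutations and conjugacy invariant permutations with few cycles. As applications, we obtain the lower tail of the longest increasing subsequence of a sample from any continuous positive density, and the limit shape of a random permutation with no increasing subsequence longer than $\lambda\sqrt n$, for every $\lambda\in(0,2)$.
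\end{abstract}

\section{Introduction and main results}

Cram\'er's theorem gives the price of an unlikely value of a sum. Sanov's theorem gives the price of every empirical distribution. It therefore explains how the unlikely value is produced, and what it costs under another law. For the event that a random permutation has only short increasing subsequences, a statement of the first kind goes back to Logan and Shepp \cite{LS}. Their computation is made on Young diagrams, with the hook formula. It does not show what the permutation looks like, and it is lost when the points of the permutation are not uniformly distributed. Guionnet and Kammoun \cite{GK} proved that the price is universal among conjugacy invariant permutations with few cycles, and asked about passing from such edge statistics to global ones. In this article we prove a statement of the second kind, in their universality class.

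We write $\#\sigma$ for the number of cycles of a permutation $\sigma$. A random permutation is conjugacy invariant if the probability of each value depends only on its cycle type.

\begin{definition}
A sequence of random permutations $\sigma_n$ of $\{1,\dots,n\}$ is \emph{admissible} in either of the following cases.
\begin{itemize}
\item It follows the Ewens law: $\P(\sigma_n=\sigma)$ is proportional to $\theta^{\#\sigma}$ for a fixed $\theta>0$. The uniform law is the case $\theta=1$.
\item It satisfies the condition $\mathcal{CI}_{\frac12,1}$ of \cite{GK}: each $\sigma_n$ is conjugacy invariant, and for every $\eps>0$ one has $n^{-1}\log\P(\#\sigma_n>\eps\sqrt n)\to-\infty$.
\end{itemize}
\end{definition}

\subsection{Monotone subsequences}
Let $\LIS(\sigma)$ be the length of the longest increasing subsequence of $\sigma$. It is typically close to $2\sqrt n$. For $0<\lambda<2$,
\begin{equation}\label{LSformula}
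\lim_{n\to\infty}-\frac1n\log\P(\LIS(\sigma_n)\le\lambda\sqrt n)
=-1+\frac{\lambda^2}4+2\log\frac\lambda2-\Big(2+\frac{\lambda^2}2\Big)\log\frac{2\lambda^2}{4+\lambda^2}.
\end{equation}
This is due to \cite{LS,Sep,DZ} for the uniform law and to \cite{GK} for admissible laws. We will not use it.

Let $\square=(0,1)^2$, with the coordinatewise order. A \emph{chain} is a set of points that increases strictly in both coordinates. To a set $\Pi$ of $n$ points of $\square$ we attach its empirical measure $\gamma_\Pi$ and its \emph{profile}
\[
h_\Pi(x,y)=n^{-1/2}\times\big(\text{size of the largest chain of }\Pi\cap(0,x]\times(0,y]\big).
\]
For a permutation $\sigma$ we use the points $(\frac{i-1/2}n,\frac{\sigma(i)-1/2}n)$ and write $\gamma_\sigma,h_\sigma$. Thus $\sup h_\sigma=\LIS(\sigma)/\sqrt n$.

Let $\cP$ be the space of probability measures on $[0,1]^2$, with the weak topology. A \emph{permuton} is an element of $\cP$ with uniform marginals. Let $\cH$ be the space of nondecreasing functions $h:\square\to[0,\infty]$, modulo null sets, with the distance $\int|e^{-h}-e^{-h'}|$. Both spaces are compact. Every $h\in\cH$ is differentiable at almost every point where it is finite \cite{CC}. We denote this pointwise gradient by $\nabla h=(h_x,h_y)$, and put $h_x=h_y=\infty$ where $h=\infty$.

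For $t\in[0,\pi]$ let
\[
u(t)=\frac{\sin t}t,\qquad k(t)=\frac{\sin t-t\cos t}\pi,\qquad q(t)=\frac{t-\sin t\cos t}\pi,\qquad D=1-q+ku .
\]
So $D(t)=1-\frac1\pi(t-\frac{\sin^2t}t)$, with $D(0)=1$ and $D(\pi)=0$. For $v\ge0$ define
\begin{equation}\label{PsiPhi}
\Psi(v)=\max_{0\le t\le\pi}\{q(t)-2k(t)v\},\qquad
\Phi(v)=\sup_{z>0}\{1+\log z-z+z\Psi(v/\sqrt z)\}.
\end{equation}
We will see that $\Phi$ has the closed form
\begin{equation}\label{param}
\Phi=0\ \text{ on }[1,\infty],\qquad
\Phi\Big(\frac{u(t)}{\sqrt{D(t)}}\Big)=-\log D(t)-\frac{k(t)u(t)}{D(t)}\quad(0<t<\pi).
\end{equation}
Finally, set $I(\gamma,h)=\infty$ if $\gamma$ has no density. If $\gamma$ has density $\rho$, set
\[
I(\gamma,h)=\int_\square F(\rho,h_x,h_y),\qquad F(\rho,a,b)=\rho\log\rho+\rho\,\Phi\big(\sqrt{ab/\rho}\,\big),\qquad F(0,a,b)=0.
\]

\begin{theorem}\label{main}
If $(\sigma_n)$ is admissible, then $(\gamma_{\sigma_n},h_{\sigma_n})$ satisfies a large deviation principle in $\cP\times\cH$ with speed $n$. The good rate function equals $I(\gamma,h)$ if $\gamma$ is a permuton, and $+\infty$ otherwise.
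\end{theorem}

\subsection{Strategy of the proofs}
The function $\Phi$ is the price per point of making all chains short, in all directions at once. Take $N$ independent uniform points in $\square$. Let $E_N(a,b,\eta)$ be the event that every chain has size at most
\[
\sqrt N\,\big(a(x'-x)+b(y'-y)+\eta\big),
\]
where $(x,y)$ and $(x',y')$ are its first and last points.

\begin{proposition}\label{local}
For $a,b\ge0$ and $\eta>0$,
\begin{equation}\label{locup}
\limsup_{N\to\infty}\frac1N\log\P(E_N(a,b,\eta))\le-\Phi\big(\sqrt{(a+\eta)(b+\eta)}\big).
\end{equation}
For $a,b,\eta>0$,
\begin{equation}\label{loclow}
\liminf_{N\to\infty}\frac1N\log\P(E_N(a,b,\eta))\ge-\Phi\big(\sqrt{ab}\big).
\end{equation}
\end{proposition}

To prove \eqref{locup} we let the points drive Hammersley's particle system on a circle. The transition operator of this system, weighted by the displacement of the particles, has determinantal eigenfunctions. A continuity argument shows that one of them is positive, which identifies the leading eigenvalue.

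Cutting $\square$ into small squares turns \eqref{locup} into the upper bound of Theorem~\ref{main}. We then feed this upper bound back into the particle system. By strict convexity it forces the weighted system to have an affine height function, and this gives \eqref{loclow}.

\subsection{Applications}
\subsubsection{Samples from a non-uniform density}
Deuschel and Zeitouni \cite{DZ} studied the longest chain of an independent sample from a non-uniform density, and found that its lower tail has speed $n$. To our knowledge, the existence and the value of the rate have remained open.

\begin{theorem}\label{density}
Let $f$ be a continuous positive probability density on $[0,1]^2$, and let $\Pi_n$ consist of $n$ independent points with density $f$. Then $(\gamma_{\Pi_n},h_{\Pi_n})$ satisfies a large deviation principle with speed $n$ and good rate function $I_f(\gamma,h)=I(\gamma,h)-\int\log f\,d\gamma$. Moreover, for every $\lambda>0$,
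\[
\lim_{n\to\infty}-\frac1n\log\P\big(\Pi_n\text{ has no chain longer than }\lambda\sqrt n\big)=J_f(\lambda):=\min_{\gamma,\ h\le\lambda}I_f(\gamma,h).
\]
This minimization problem is convex.
\end{theorem}

\subsubsection{Permutations without long increasing subsequences}
For $f=1$ the problem can be solved explicitly. Fix $\lambda\in(0,2)$ and put
\[
\kappa=\frac{4\lambda^2}{4+\lambda^2},\qquad c=\kappa-1,\qquad z=\Big(\frac1\lambda+\frac\lambda4\Big)^2.
\]
Let $\cS=\{(\zeta,R):\Im\zeta>0,\ R^2=\zeta^2-2c\zeta+1\}$. This is a double cover of the upper half-plane with one branch point $\zeta_0$, hence a disc. On $\cS$ define
\[
\tau=\log\zeta=\ell+it\quad(0<t<\pi),\qquad r=\tfrac12(\zeta-1)R,\qquad G=\int_{\zeta_0}^\zeta r\,\frac{d\zeta}{\zeta^2}.
\]
At each point of $\cS$, the following three real linear equations have a unique solution $(X,Y,H)\in\R^3$:
\begin{equation}\label{system}
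X\zeta^2-H\zeta+Y+r=0,\qquad \Im\big(X\zeta-Y/\zeta-H\tau+G\big)=0 .
\end{equation}

\begin{theorem}\label{shape}
The map $(X+\frac12,Y+\frac12)$ is a diffeomorphism from $\cS$ onto a convex domain $\cL\subset\square$, symmetric about the center of the square. The boundary of $\cL$ touches each side once. It touches the left and bottom sides at distance $\big(\frac{4-\lambda^2}{4+\lambda^2}\big)^2$ from the origin.

Regard $t$ and $H$ as functions on $\cL$. Put $t=\pi$ on the south-west and north-east components of $\square\setminus\cL$, and $t=0$ on the other two. Then
\[
\gamma_\lambda=z\,\Big(1-\frac t\pi+\frac{\sin^2t}{\pi t}\Big)\,dx\,dy
\]
is a permuton. If $(\sigma_n)$ is admissible, then for every neighborhood $\cU$ of $\gamma_\lambda$,
\[
\limsup_{n\to\infty}\frac1n\log\P\big(\gamma_{\sigma_n}\notin\cU\ \big|\ \LIS(\sigma_n)\le\lambda\sqrt n\big)<0 .
\]
Under the same conditioning, $h_{\sigma_n}\to\frac\lambda2+\sqrt z\,H$ in probability at every point of $\cL$.
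\end{theorem}

The conditioned permutation thus has three phases. Two corners of the square are asymptotically empty. The other two have constant density $z>1$. In between, the density is analytic and takes all values in $(0,z)$.

\subsection{Some comments}
The first term of $I$ is the known rate function for permutons \cite{KKRW}. The global object that we add to it is the first row of the Robinson--Schensted shape of every corner. This differs from the full shape of the whole permutation, which is the example suggested in \cite{GK}. By Varadhan's lemma, Theorem~\ref{main} also yields a large deviation principle for Mallows permutations with parameter $1-\beta/n$.

Deviations of volume order have been studied in related growth models. In first passage percolation, rate functions are known to exist but are not explicit \cite{BGS,Ver}; those proofs also cut space into small cells. For the totally asymmetric exclusion process, Olla and Tsai \cite{OT} proved upper and lower bounds with different local costs. Theorem~\ref{main} gives matching bounds for the height function of Hammersley's process \cite{AD}.

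Our computation on the circle is a Bethe ansatz, modelled on that of Derrida and Lebowitz \cite{DL} for the exclusion process. The closest earlier work is that of de Gier, Kenyon and Watson \cite{GKW}, who computed the surface tension and limit shapes of the five-vertex model. The level lines of $h_\Pi$ are formally a continuum limit of five-vertex paths. We found the system \eqref{system} by the tangent plane method of Kenyon and Prause \cite{KP}. The proofs below use no result of these three papers.

The shape of pattern-avoiding permutations of this type was known when the forbidden monotone pattern has fixed length \cite{HRS}. Romik \cite{Rom} found the region filled by permutations with a square Robinson--Schensted shape. We know of no earlier description of the regime of Theorem~\ref{shape}.

\section{Proof of the results}

\subsection{Properties of the rate function}\label{props}
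We have $k'(t)=\frac1\pi t\sin t$ and $q'=2uk'$. So the derivative of $q-2kv$ in $t$ is $2k'(u-v)$. The maximum defining $\Psi(v)$ is therefore attained at exactly one point $t_v$, given by $u(t_v)=\min(v,1)$. For $0\le t\le\pi$,
\begin{equation}\label{oneminus}
1-\Psi(u(t))=D(t)+k(t)u(t).
\end{equation}
The function $\Psi$ is convex, equals $1$ at $0$ and vanishes on $[1,\infty)$. Hence $0\le\Psi(v)\le(1-v)_+$, and \eqref{PsiPhi} gives
\begin{equation}\label{Phibound}
0\le\Phi(v)\le2\log_+(2/v).
\end{equation}
Also $\Phi$ is nonincreasing and lower semicontinuous. Rescaling $z$ gives, for $\rho,a,b\in[0,\infty)$,
\begin{equation}\label{Fsup}
F(\rho,a,b)=\sup_{z>0}\big\{\rho(1+\log z)-z+z\Psi\big(\sqrt{ab/z}\big)\big\}.
\end{equation}
Since $\sqrt{ab}$ is concave, $F$ is convex. It is nonincreasing in $a$ and $b$, at least $-1$, and finite and continuous on $(0,\infty)^3$. The derivative in $z$ of the bracket is $\rho/z-D(t_{\sqrt{ab/z}})$. So $z$ can attain the supremum only if
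\begin{equation}\label{crit}
\rho=zD\big(t_{\sqrt{ab/z}}\big).
\end{equation}
Once \eqref{param} is proved, substitution and \eqref{oneminus} show that \eqref{crit} is also sufficient. We write $S(t)=k(t)/u(t)=\frac t\pi(1-t\cot t)$.

\subsection{Hammersley's process on the circle}
Let $m\ge2$. A state is a vector $\mathbf x$ with $x_1\le\dots\le x_m\le x_1+1$, extended by $x_{i+m}=x_i+1$. In one step we draw $U$ uniformly modulo $1$. Each translate of $U$ lies in some interval $(x_{i-1},x_i)$, and it replaces $x_i$. Let $\mathbf x^{(j)}$ be the state after $j$ steps, and let $C_j(x)=\max\{i:x^{(j)}_i\le x\}$. Then $C_j(x+1)=C_j(x)+m$, and almost surely
\begin{equation}\label{rec}
C_j(x)=\max\{C_{j-1}(x),\,1+C_{j-1}(\tilde U)\},
\end{equation}
where $\tilde U$ is the largest translate of the $j$th draw that is at most $x$. The total displacement is
\[
\Delta_j=\sum_{i=1}^m\big(x_i-x_i^{(j)}\big)=\int_0^1(C_j-C_0)\,dx .
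\]
The states, modulo translation of all particles, form a compact set.

\begin{lemma}\label{bethe}
Fix $t\in(0,\pi)$. There are real numbers $S_m\to S(t)$ and $D_m\to D(t)$, and continuous, positive, translation invariant functions $\varphi_m$ of the state, such that for all $j$,
\[
\E_{\mathbf x}\big[e^{-mS_m\Delta_j}\varphi_m(\mathbf x^{(j)})\big]=D_m^{\,j}\,\varphi_m(\mathbf x).
\]
\end{lemma}

\begin{proof}
Let $W$ be the principal branch of the Lambert function \cite{Lam}. It is holomorphic and injective on $\mathbb C\setminus(-\infty,-1/e]$, commutes with conjugation, and satisfies $W(\xi)e^{W(\xi)}=\xi$ and $W(\xi)\sim\xi$ at $0$. It extends continuously to the upper side of the cut, and there it takes the values $\omega_t=-t\cot t+it$, $0<t<\pi$. For $\varrho>0$ and $1\le l\le m$ put
\[
\xi_l=mW(\varrho e^{i\theta_l}),\qquad\theta_l=\pi(2l-m-1)/m .
\]
These numbers are distinct and nonzero, and their set is closed under conjugation. The value of $\xi_l^me^{\xi_l}$ does not depend on $l$. Define the real function
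\[
B(\mathbf x)=\det\big(\xi_l^{\,i}e^{\xi_lx_i}\big)_{i,l=1}^m\Big/\det\big(\xi_l^{\,i}\big)_{i,l=1}^m .
\]

\emph{The eigenvalue equation.} The mean of $B$ after one step is the sum over $i$ of the integrals of $B$ in its $i$th variable from $x_{i-1}$ to $x_i$. Integrating row $i$ of the determinant gives the row
\[
\xi_l^{\,i-1}e^{\xi_lx_i}-\xi_l^{\,i-1}e^{\xi_lx_{i-1}}.
\]
For $i\ge2$ the second term is row $i-1$. For $i=1$ it is a multiple of row $m$, because $x_0=x_m-1$ and $\xi_l^me^{\xi_l}$ is constant. In both cases it can be dropped. Summing over $i$ and expanding the determinants, we get
\begin{equation}\label{eig}
\E_{\mathbf x}B(\mathbf x^{(1)})=D_mB(\mathbf x),\qquad D_m=\sum_l1/\xi_l .
\end{equation}
Let $S_m=m^{-2}\sum_l\xi_l$ and $\varphi_m=B\exp(-mS_m\sum_ix_i)$. Then $\varphi_m$ is translation invariant, and \eqref{eig} gives the stated identity.

\emph{Positivity.} The set of $\varrho$ for which $\varphi_m>0$ everywhere is open, by compactness. It contains all small $\varrho$: as $\varrho\to0$ we have $\xi_l/(m\varrho)\to e^{i\theta_l}$, so $B\to1$ locally uniformly.

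We show that this set is also closed. At a limit point we have $B\ge0$. Suppose $B(\mathbf x)=0$. By \eqref{eig} and continuity, $B$ still vanishes after any particle is moved to any point of the closed gap on its left. By such moves we can bring particles $2,\dots,m$ to the position of particle $1$. Moving particles $1,\dots,m-1$ in turn, we can then reach a translate of any state. So $B\equiv0$. This is impossible, since $B$ is a nontrivial combination of distinct exponentials. Hence $\varphi_m>0$ for every $\varrho>0$.

\emph{The limit.} Choose $\varrho$ with $W(-\varrho+i0)=\omega_t$. Then $S_m$ and $D_m$ are Riemann sums for the averages of $\omega$ and $1/\omega$ over $\theta\in(-\pi,\pi)$, where $\omega=W(\varrho e^{i\theta})$. The point $\omega$ goes from $\bar\omega_t$ to $\omega_t$ without meeting $(-\infty,0]$, and $i\,d\theta=(1+1/\omega)d\omega$. Therefore
\[
S_m\to\frac1\pi\Im\Big(\frac{\omega_t^2}2+\omega_t\Big)=S(t),\qquad
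D_m\to\frac1\pi\Im\Big(\log\omega_t-\frac1{\omega_t}\Big)=D(t).\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of \eqref{locup}]
Let $m=\lceil(a+\eta)\sqrt N\rceil$ and start from $C_0(x)=\lfloor mx\rfloor$. Stack $M$ independent copies of the $N$-point configuration in $(0,1)\times(0,M)$, and add all their horizontal integer translates. Read from bottom to top, the abscissas are independent and uniform modulo $1$. We use them to perform $MN$ steps.

Suppose that $E_N(a,b,\eta)$ holds for each copy. A chain with horizontal extent $d$ meets at most $d+M+1$ unit squares. So its size is at most $md+\sqrt N((b+\eta)M+\eta)$. By iterating \eqref{rec}, either $C_{MN}(x)=C_0(x)$, or there is a chain with abscissas between some $x'$ and $x$ such that $C_{MN}(x)$ is at most $C_0(x')$ plus the size of the chain. It follows that
\[
\Delta_{MN}\le1+\sqrt N\big((b+\eta)M+\eta\big).
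\]
Fix $t\in(0,\pi)$, and take $N$ large enough that $S_m>0$. By Lemma~\ref{bethe} and Markov's inequality,
\[
\P(E_N(a,b,\eta))^M\le A\,\exp\big(mS_m\sqrt N(b+\eta)M\big)\,D_m^{MN},
\]
where $A$ does not depend on $M$. Take $M$th roots, let $M\to\infty$, and then let $N\to\infty$. With $v^2=(a+\eta)(b+\eta)$, the left side of \eqref{locup} is at most $\log D(t)+S(t)v^2$. This bound is also true for $t=0$, where it equals $0$.

Given $z>0$, choose $t=t_{v/\sqrt z}$. Then $S(t)v^2=zk(t)u(t)$. By $\log D\le zD-1-\log z$ and \eqref{oneminus}, the bound is at most $-1-\log z+z-z\Psi(v/\sqrt z)$. Optimizing over $z$ gives \eqref{locup}.
\end{proof}

We say that a nondecreasing function $g$ \emph{dominates} a set of $n$ points if $g(p')\ge g(p)+n^{-1/2}$ whenever $p<p'$ are two of these points. For example, $h_\Pi$ dominates $\Pi$.

\begin{lemma}\label{upper}
Let $\Pi_n$ consist of $n$ independent uniform points, and let $g_n$ be a random nonnegative function that dominates $\Pi_n$. For every $(\gamma,h)\in\cP\times\cH$,
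\[
\inf_{\cU}\limsup_{n\to\infty}\frac1n\log\P\big((\gamma_{\Pi_n},g_n)\in\cU\big)\le-I(\gamma,h),
\]
where $\cU$ ranges over the neighborhoods of $(\gamma,h)$.
\end{lemma}

\begin{proof}
By Sanov's theorem we may assume that $\gamma$ has a density $\rho$. Cut $\square$ into $K^2$ equal squares $Q$, with $K$ a power of $2$. Let $N_Q$ be the number of points in $Q$.

If $\gamma(Q)>0$, call a triple $(a,b,\eta)$ \emph{forced} in $Q$ when there is a neighborhood $\cU$ with the following property: for large $n$, whenever $(\gamma_{\Pi_n},g_n)\in\cU$, the points of $Q$, rescaled to $\square$, satisfy $E_{N_Q}(a,b,\eta)$. Let $c_Q$ be the supremum of $\Phi(\sqrt{(a+\eta)(b+\eta)})$ over forced triples, or $0$ if there is none.

The counts $(N_Q)$ are multinomial and take polynomially many values. Given the counts, the squares contain independent uniform samples. So by \eqref{locup}, the quantity in the statement is at most
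\begin{equation}\label{sumQ}
-\sum_Q\gamma(Q)\log\big(K^2\gamma(Q)\big)-\sum_Q\gamma(Q)\,c_Q .
\end{equation}
As $K\to\infty$, the first sum tends to $\int\rho\log\rho$.

Let $p$ be a Lebesgue point of $\rho$ with $\rho(p)>0$, at which $h$ is finite and differentiable. Let $Q$ be the square containing $p$. On the concentric square three times as large, $h$ is within $o(1/K)$ of its tangent plane at $p$. By monotonicity, every function sufficiently close to $h$ in $\cH$ is within $o(1/K)$ of this plane on all of $Q$. Also $K^2\gamma(Q)\to\rho(p)$. By domination, for every $\eps>0$ the triple
\[
\big(h_x(p)/\sqrt{\rho(p)}+\eps,\ h_y(p)/\sqrt{\rho(p)}+\eps,\ \eps\big)
\]
is therefore forced in $Q$ once $K$ is large. By lower semicontinuity, $\liminf_Kc_Q\ge\Phi(\sqrt{h_xh_y/\rho})(p)$. This also holds where $h=\infty$, since the right side is then $0$. Fatou's lemma in \eqref{sumQ} concludes the proof.
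\end{proof}

\subsection{End of the proof of Proposition~\ref{local}}
Fix $t\in(0,\pi)$, and write $u,k,q,D,S$ for the values at $t$. Let $z=1/D$, and take $a,b>0$ with $ab=zu^2$. We first prove that for every $\eta>0$,
\begin{equation}\label{lowt}
\liminf_{N\to\infty}\frac1N\log\P(E_N(a,b,\eta))\ge\log D+Sab .
\end{equation}

\emph{A supporting plane.} By \eqref{Fsup}, \eqref{PsiPhi} and $2\sqrt{aba'b'}\le ba'+ab'$,
\[
F(\rho,a',b')\ge\rho(1+\log z)-z(1-q)-S(ba'+ab').
\]
Equality requires $a'b'=zu^2$ and $ba'=ab'$, that is, $(a',b')=(a,b)$. Since $z(1-q)=1-Sab$, every $\gamma\in\cP$ and every bounded $g\in\cH$ satisfy
\begin{equation}\label{plane}
I(\gamma,g)\ge-\log D+S\Big(ab-b\int g_x-a\int g_y\Big),
\end{equation}
with equality only if $\nabla g=(a,b)$ almost everywhere.

\emph{The weighted process is flat.} Let $m=\lceil a\sqrt N\rceil$ and $s=mS_m$. Start from a state at which $\varphi_m$ is maximal, and drive the process by the $N$ points, read from bottom to top. Lemma~\ref{bethe} gives
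\begin{equation}\label{mass}
\E\,e^{-s\Delta_N}\ge D_m^N .
\end{equation}
Let $j(y)$ be the number of points with ordinate at most $y$, and put
\[
g_N(x,y)=\frac{C_{j(y)}(x)-C_0(0)}{\sqrt N},\qquad d_N=\frac{\Delta_N}{\sqrt N}=\int_0^1\big(g_N(x,1)-g_N(x,0)\big)dx .
\]
By \eqref{rec}, $g_N$ dominates the points. Moreover $g_N(x+1,y)=g_N(x,y)+m/\sqrt N$, and $s\Delta_N=N(aS+o(1))d_N$. Let $B_N$ be the event that $E_N(a,b,\eta)$ fails or $d_N<b-\eta$. We claim that
\begin{equation}\label{claim}
\limsup_{N\to\infty}\frac1N\log\E\big[e^{-s\Delta_N};B_N\big]<\log D .
\end{equation}

Suppose not. The triple formed by the empirical measure, $g_N$ and $d_N$ lies in the compact space $\cP\times\cH\times[0,\infty]$. So there is a point $(\gamma,g,d)$ such that \eqref{claim} still fails when the triple is restricted to any neighborhood of this point. By Lemma~\ref{upper},
\[
I(\gamma,g)+aSd\le-\log D .
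\]
In particular $d<\infty$. Also $(\gamma,g,d)$ is the limit of a sequence of outcomes in $B_N$, with $N\to\infty$ along a subsequence.

Along this sequence $0\le g_N\le d_N+2m/\sqrt N$ on $\square$, so $g$ is bounded. The distributional derivatives of $g$ in $x$ and $y$ are positive measures of masses at most $a$ and $d$. Their absolutely continuous parts have densities $g_x$ and $g_y$. By \eqref{plane},
\[
I(\gamma,g)+aSd\ge-\log D+Sb\Big(a-\int g_x\Big)+Sa\Big(d-\int g_y\Big)\ge-\log D .
\]
Equality holds throughout. Hence $\nabla g=(a,b)$, $d=b$, and the derivatives have no singular part. So $g(x,y)=ax+by+\text{const}$.

By monotonicity and periodicity, $g_N\to g$ locally uniformly on $\R\times(0,1)$. It follows that $g_N(\cdot,1)\ge g(\cdot,1)-o(1)$ and $g_N(\cdot,0)\le g(\cdot,0)+o(1)$. Since $d_N\to b$, these two boundary functions converge in $L^1(0,1)$. By monotonicity and periodicity they converge uniformly. Thus $g_N\to g$ uniformly on the closed square. Domination then implies $E_N(a,b,\eta)$ for large $N$. As $d_N\to b$, this contradicts the choice of outcomes in $B_N$, and \eqref{claim} is proved.

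By \eqref{mass} and \eqref{claim}, $\P(E_N(a,b,\eta))\ge\frac12D_m^Ne^{s\sqrt N(b-\eta)}$ for large $N$. The left side increases with $\eta$, so \eqref{lowt} follows.

\emph{Conclusion.} Let $v(t)=u(t)/\sqrt{D(t)}=\sqrt{ab}$. By \eqref{oneminus}, the number $-\log D-Sab=-\log D-ku/D$ is the value at $z=1/D$ of the bracket defining $\Phi(v(t))$. So it is at most $\Phi(v(t))$. Comparing \eqref{lowt} with \eqref{locup} as $\eta\to0$ gives the reverse inequality. This proves the second part of \eqref{param}, and \eqref{loclow} when $\sqrt{ab}=v(t)$.

The function $v(t)$ is continuous and tends to $0$ as $t\to\pi$. For small $t$ it equals $1-t^2/6+O(t^3)$. So it takes every value in $(0,1)$. Finally, $\Phi(v(t))\to0$ as $t\to0$. By monotonicity, $\Phi=0$ on $[1,\infty]$ and \eqref{loclow} holds for $ab\ge1$. \qed

\subsection{Proof of Theorems~\ref{main} and~\ref{density}}
Let $U_1<\dots<U_n$ and $V_1<\dots<V_n$ be the order statistics of two uniform samples, independent of each other and of $\sigma_n$. The \emph{cloud} of $\sigma_n$ is $\Pi_n=\{(U_i,V_{\sigma_n(i)})\}$. If $\sigma_n$ is uniform, it consists of $n$ independent uniform points.

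We use the coupling of Kammoun \cite{Kam}, as in \cite{GK}. Given $\sigma$, choose a uniform representative in each cycle, and a uniform cyclic permutation $\chi$ of the representatives. Then $\sigma\chi$ is an $n$-cycle. If $\sigma$ is conjugacy invariant, so is $\sigma\chi$, which is therefore a uniform $n$-cycle. The two clouds differ in at most $\#\sigma$ points. So their profiles differ by at most $\#\sigma/\sqrt n$, and their empirical measures by at most $\#\sigma/n$ in total variation. This gives the first of the following comparisons.
\begin{itemize}
\item[(a)] Under $\mathcal{CI}_{\frac12,1}$, the triple $(\gamma_{\Pi_n},h_{\Pi_n},\LIS/\sqrt n)$ is exponentially equivalent at speed $n$ to that of a uniform $n$-cycle.
\item[(b)] The law of a uniform $n$-cycle is at most $n$ times the uniform law. It is also at most $n^{O(1)}$ times any fixed Ewens law.
\item[(c)] Under the uniform law, $\E\,\vartheta^{\#\sigma}=\prod_{i=1}^n\frac{\vartheta+i-1}i=n^{O(1)}$ for every fixed $\vartheta>0$. So $\P(\#\sigma>\eps n)$ is superexponentially small. By H\"older's inequality, the Ewens probability of any event $A$ is at most $n^{O(1)}\P_{\rm unif}(A)^{1-\eps}$, for each fixed $\eps>0$.
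\end{itemize}
Consequently, Lemma~\ref{upper} with $g_n=h_{\Pi_n}$ holds for the cloud of any admissible sequence. We now prove the matching lower bound, with control of the longest chain.

\begin{lemma}\label{lower}
Let $(\sigma_n)$ be admissible and $I(\gamma,h)<\infty$. For every neighborhood $\cU$ of $(\gamma,h)$ and every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\P\big((\gamma_{\Pi_n},h_{\Pi_n})\in\cU,\ \LIS(\sigma_n)\le(\sup h+\delta)\sqrt n\big)\ge-I(\gamma,h).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} If $h$ is unbounded, replace it by $\min\{h,K(1+x+y)\}$. This increases $I$ by at most $\int\rho\,\Phi(K/\sqrt\rho)$, which tends to $0$ as $K\to\infty$ by \eqref{Phibound}. So let $h$ be bounded.

Convolve $\rho$ and $h$ with a mollifier supported in $(-\eps,\eps)^2$, and restrict them to $[\eps,1-\eps]^2$. The gradient of the new $h$ is at least the mollification of $\nabla h$. By monotonicity of $F$, Jensen's inequality and $F\ge-1$, the integral of $F$ is at most $I(\gamma,h)+O(\eps)$.

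Map this smaller square onto $[0,1]^2$ by a dilation. Divide the measure by its mass $1-o(1)$, and divide $h$ by the square root of that mass. This leaves $h_xh_y/\rho$ unchanged and changes the cost by $o(1)$. Finally, take a convex combination with the pair $(\rho,h)=(1,x+y)$, with weight $\eps$ on the latter.

As $\eps\to0$, the resulting pairs converge to $(\gamma,h)$, and neither $I$ nor $\sup h$ increases in the limit. We may therefore assume that $\rho$ and $h\ge0$ are smooth on $[0,1]^2$, with $\rho,h_x,h_y>0$.

\emph{Step 2: making all chains short.} In Steps 2 and 3, $\sigma_n$ is uniform. We choose, in this order, a large integer $K_0$, a small $\eps\ll\delta/K_0$, a large $K$ and a small $\eta$. We reserve $n_+=O(\sqrt n)$ points for Step 3.

Cut $\square$ into $K^2$ squares $Q$. Let $\rho_Q=K^2\gamma(Q)$, and let $(a_Q,b_Q)$ be $\nabla h$ at the center of $Q$. Prescribe counts $N_Q=n\gamma(Q)+o(n)$ for the first $n-n_+$ points. In each square, impose the event $E_{N_Q}(a_Q/\sqrt{\rho_Q},b_Q/\sqrt{\rho_Q},\eta)$. By \eqref{loclow}, the probability of all this is at least
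\[
\exp\Big(-n\sum_QK^{-2}F(\rho_Q,a_Q,b_Q)-o(n)\Big).
\]
The sum tends to $I(\gamma,h)$ as $K\to\infty$. A chain from $p$ to $p'$ inside one square has size at most $\sqrt n(h(p')-h(p)+\eps/K)$. A chain meets at most $2K$ squares. So any chain from $p$ to $p'$ has size at most
\begin{equation}\label{chainbound}
\sqrt n\,\big(h(p')-h(p)+2\eps\big).
\end{equation}
At the cost of a constant factor in probability, we carry out this construction in $(0,1)\times(1/n,1)$, after the affine change of variable in $y$. Let $\hat h$ be the transported function, extended linearly in $y$ on $[0,1/n]$ so as to vanish at $y=0$. It is nondecreasing, it is at most $h$, and \eqref{chainbound} holds with $\hat h$ in place of $h$.

\emph{Step 3: raising the profile.} Let $x_i=i/K_0$ for $1\le i<K_0$. For each integer $1\le j\le\sqrt n\,h(x_i,1)-1$, define $y_{ij}$ by $\hat h(x_i,y_{ij})=j/\sqrt n$. The number of pairs $(i,j)$ is $n_+$. For fixed $i$, consecutive heights differ by at least a constant times $n^{-3/2}$.

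Between $x_i$ and $x_i+1/n$ there is a vertical strip of width $n^{-2}$ containing none of the points of Step 2. In it choose boxes of side $n^{-3}$ at the heights $y_{ij}$, increasing from left to right. With conditional probability at least $n^{-6n_+}=e^{-o(n)}$, the reserved points fall one in each box. We call them the added points.

The added points of strip $i$ form a chain. So $h_{\Pi_n}(x,y)\ge\hat h(x_i,y)-o(1)$ for $x\ge x_i+1/n$. Conversely, any chain splits into at most $2K_0$ consecutive pieces, each made only of old points or only of points of one strip. Each piece satisfies \eqref{chainbound} with $\hat h$. Telescoping gives $h_{\Pi_n}\le h+4K_0\eps$ everywhere. For $K_0$ and $K$ large and $\eps$ small, the pair $(\gamma_{\Pi_n},h_{\Pi_n})$ lies in $\cU$. This proves the lemma for the uniform law.

\emph{Step 4: other laws.} By (a) and (b), it suffices to treat a uniform $n$-cycle. We apply the coupling to a uniform $\sigma$ on the event just constructed. Fix a small $\delta'>0$. By (c), we may also assume that $\#\sigma\le(\delta'/4)^2n$.

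Few cycles consist only of added points. Indeed, such a cycle contains an added point whose vertical rank is the horizontal rank of an added point. These horizontal ranks form fewer than $K_0$ intervals of length $O(\sqrt n)$, all above a constant times $n/K_0$. For $K$ large, the points with vertical rank in one such interval lie in at most two rows of squares, neither of which is the bottom row. Each of these rows contains $O(K_0\sqrt n/K)$ added points. So there are $O(K_0^2\sqrt n/K)$ such cycles, which is less than $\delta'\sqrt n$ for $K$ large.

With probability at least $n^{-n_+}$, no other cycle has an added point as its representative. The lower bound on the profile in Step 3 then loses at most $\delta'$.

Given the representatives, the pattern of the $\#\sigma$ new points has law at most $n$ times the uniform law. The probability that it contains a chain of size $L=\lceil\delta'\sqrt n\rceil$ is at most
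\[
n\binom{\#\sigma}L\frac1{L!}\le n\Big(\frac{e^2\#\sigma}{L^2}\Big)^L=o(1).
\]
So with high probability the upper bound on the profile loses at most $\delta'$. The empirical measure changes by at most $\delta'^2$. Taking $\delta'$ small concludes the proof.
\end{proof}

The space $\cP\times\cH$ is compact, and the local upper and lower bounds agree. By \cite[Theorem 4.1.11]{DeZ}, the cloud of any admissible sequence satisfies a large deviation principle with good rate function $I$.

\begin{proof}[Proof of Theorem~\ref{density}]
The law of the sample has density $\exp(n\int\log f\,d\gamma_{\Pi_n})$ with respect to that of a uniform sample. The functional $\int\log f\,d\gamma$ is bounded and continuous. So the large deviation principle and Lemma~\ref{lower} hold with $I_f$ in place of $I$.

The set $\{h\le\lambda\}$ is closed, which gives the upper bound $-J_f(\lambda)$ for the lower tail. Lemma~\ref{lower} gives the lower bound $-J_f(\lambda-\delta)$ for every $\delta\in(0,\lambda)$. The problem is convex because $F$ is. Hence $J_f$ is convex. It is finite on $(0,\infty)$, as one sees by taking $\rho=1$ and $h=\lambda(x+y)/2$. So it is continuous, and the two bounds agree.
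\end{proof}

The same argument gives, for every admissible sequence,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1n\log\P(\LIS(\sigma_n)\le\lambda\sqrt n)=-J_1(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The cloud is the image of the diagram of $\sigma_n$ under a pair of increasing homeomorphisms of $[0,1]$, which we take piecewise linear. If both are uniformly close to the identity, then $(\gamma_{\Pi_n},h_{\Pi_n})$ is close to $(\gamma_{\sigma_n},h_{\sigma_n})$. For the profiles this uses monotonicity.

This closeness has probability tending to $1$, independently of $\sigma_n$, so the local upper bound passes to $\sigma_n$. It holds automatically when $\gamma_{\Pi_n}$ is close to a permuton, so the local lower bound at a permuton passes too. Finally, $\gamma_{\sigma_n}$ eventually avoids a neighborhood of any measure that is not a permuton.
\end{proof}

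\subsection{Proof of Theorem~\ref{shape}}
We use the centered coordinates $X=x-\frac12$ and $Y=y-\frac12$. Until the last step, $\kappa\in(0,2)$ is a free parameter and $c=\kappa-1$. Write $\dot G=dG/d\tau=r/\zeta$. The solution of \eqref{system} is given by
\begin{equation}\label{solved}
\begin{gathered}
\alpha:=Xe^\ell+Ye^{-\ell}=\frac{t\Re\dot G-\Im G}{\sin t-t\cos t},\qquad
\beta:=Xe^\ell-Ye^{-\ell}=-\frac{\Im\dot G}{\sin t},\\
H=\alpha\cos t+\Re\dot G .
\end{gathered}
\end{equation}
The symmetry $R\mapsto-R$ changes the signs of $X,Y,H$. The symmetry $(\zeta,R)\mapsto(1/\bar\zeta,-\bar R/\bar\zeta)$ exchanges $X$ and $Y$ and preserves $H$.

\emph{Step 1: the boundary.} Compactify $\cS$ to a closed disc. Its boundary consists of four arcs, according to the signs of the real numbers $\zeta$ and $R$. They are separated by four points, where $\zeta$ is $0$ or $\infty$. By symmetry we only consider the arcs $A_+=\{\zeta>0,R>0\}$ and $A_-=\{\zeta<0,R<0\}$, which meet at $\zeta=\infty$.

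On the unit circle between $\zeta_0$ and $1$ we have $\dot G^2=(\cos t-1)(\cos t-c)\le0$, so $dG$ is real. Hence $\Im G=0$ on $A_+$. Near the common end of $A_+$ and $A_-$,
\[
G=\frac\zeta2-\frac\kappa2\tau-\frac w\zeta+c_0+\sum_{j\ge2}c_j\zeta^{-j},\qquad w=\frac12-\Big(1-\frac\kappa2\Big)^2,
\]
with real $c_j$. Therefore $\Im G=-\pi\kappa/2$ on $A_-$.

The solution \eqref{solved} is linear in $G$. The first four terms of the expansion contribute exactly $(X,Y,H)=(-\frac12,-w,-\frac\kappa2)$. The series contributes $O(e^{-2\ell})$ to $\alpha$, $\beta$ and $H$, uniformly in $t$. So $(X,Y,H)$ tends to $(-\frac12,-w,-\frac\kappa2)$ at this end.

Taylor expansion of \eqref{solved} at $t=0$ and $t=\pi$ shows that $(X,Y,H)$ also extends continuously to $A_\pm$. With $P(\zeta)=X\zeta^2-H\zeta+Y+r(\zeta)$, the limits are characterized by
\[
P=P'=P''=0\ \text{ on }A_+,\qquad\qquad P=P'=0,\quad H=-\kappa/2\ \text{ on }A_- .
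\]
Here primes are derivatives in $\zeta$ with $X,Y,H$ held fixed. A computation gives
\[
r'''=\frac{3(1-c^2)(1-c)(\zeta+1)}{2R^5}.
\]
Differentiating along $A_+$, we find
\begin{equation}\label{Aplus}
dX=-\tfrac12r'''\,d\zeta,\qquad dY=\zeta^2dX,\qquad dH=2\zeta\,dX,
\end{equation}
and $r'''>0$ there. Along $A_-$ we find
\begin{equation}\label{Aminus}
dX=-\frac{M}{2\zeta^2}\,d\zeta,\qquad dY=-\zeta^2dX,\qquad\text{where }M=\zeta r''-r'-\frac\kappa2 .
\end{equation}
The function $M$ vanishes at both ends of $A_-$. Its derivative $\zeta r'''$ is negative for $\zeta<-1$ and positive for $-1<\zeta<0$. So $M<0$ on $A_-$.

As $\zeta$ increases, $A_+$ is thus mapped to an arc from $(w,\frac12)$ to $(-\frac12,-w)$, whose direction turns strictly from west to south. Then $A_-$ is mapped to an arc from there to $(-w,-\frac12)$, whose direction turns strictly from south to east. By central symmetry, the whole boundary is mapped injectively onto a strictly convex closed curve inscribed in the square. Let $\cL$ be its interior. We call the four corner regions NW, SW, SE and NE.

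\emph{Step 2: the interior.} Differentiate the second equation of \eqref{system}. By the first equation, the terms in $d\tau$ cancel, and we get
\begin{equation}\label{dH}
dH=u(t)\big(e^\ell dX+e^{-\ell}dY\big).
\end{equation}
Now divide the first equation by $\zeta$, differentiate, and use \eqref{dH}. With $\mu=e^{it}-u(t)=\frac\pi t(-k+ik')$, this gives
\begin{equation}\label{beltrami}
\mu e^\ell dX+\bar\mu e^{-\ell}dY=-(X\zeta-Y/\zeta)\,d\tau-d\dot G .
\end{equation}
At each point the right side is a complex linear form on the tangent space of $\cS$. Since $\Re\mu<0<\Im\mu$, the Jacobian of $(X,Y)$ is nonnegative, and it vanishes only where this form does. It does not vanish at the branch point, where $d\tau=0$ and $d\dot G\ne0$. Being real analytic, it is positive on a dense set.

By degree theory, a regular value has exactly one preimage if it lies in $\cL$, and none if it lies outside $\overline\cL$. By Sard's theorem, the points with positive Jacobian are mapped into $\cL$. By density, $|X|\le\frac12$ on all of $\cS$.

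Suppose that the Jacobian vanishes at a point above $\zeta_1$, and let $X,Y,H$ be the values there. Then $P$ has a double zero at that point. The real polynomial $(X\zeta^2-H\zeta+Y)^2-r^2$ must therefore equal
\[
\big(X^2-\tfrac14\big)(\zeta-\zeta_1)^2(\zeta-\bar\zeta_1)^2 .
\]
It is not the zero polynomial, because $r^2$ has simple roots. It is nonnegative at $\zeta=1$, where $r=0$. So $|X|>\frac12$, a contradiction.

Hence $(X,Y)$ is a diffeomorphism from $\cS$ onto $\cL$, and a homeomorphism of the closures. We regard $t$, $\ell$ and $H$ as functions on $\cL$, and extend $t$ as in the statement. It is then continuous on the open square.

\emph{Step 3: a profile and a flow.} Put $H=-\kappa/2$ on SW and $H=\kappa/2$ on NE. For $p$ in NW, let $p_1$ and $p_2$ be the points of the north-west arc directly below $p$ and directly to its right. Put $H(p)=\frac12(H(p_1)+H(p_2))$. By \eqref{Aplus},
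\[
H_X=\zeta(p_1),\qquad H_Y=1/\zeta(p_2),\qquad H_XH_Y\ge1 .
\]
Define $H$ on SE by central antisymmetry. Then $H$ is continuous on the closed square and nondecreasing, with values in $[-\kappa/2,\kappa/2]$. By \eqref{dH}, it is $C^1$ away from the closures of NW and SE, and $t_{\sqrt{H_XH_Y}}=t$ almost everywhere.

On $\cL$ define the vector field $V=(V_1,V_2)=k(t)(e^{-\ell},e^\ell)$. Let $\partial_1=e^{-\ell}\partial_X$ and $\partial_2=e^\ell\partial_Y$. The form $d\tau$ is a complex multiple of either side of \eqref{beltrami}, so $\bar\mu\,\partial_1\tau=\mu\,\partial_2\tau$. The real part of this identity is
\[
k'\partial_1t-k\,\partial_1\ell+k'\partial_2t+k\,\partial_2\ell=0 ,
\]
which says that $\operatorname{div}V=0$.

Put $V=0$ on NW and SE. For $p$ in SW, let $p_1$ and $p_2$ be the points of the south-west arc directly to the right of $p$ and directly above it. Put $V(p)=(V_1(p_1),V_2(p_2))$. This field is divergence free, and $V_1V_2=|\zeta(p_2)/\zeta(p_1)|\ge1$ by \eqref{Aminus}. Define $V$ on NE by symmetry.

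The field $V$ is now continuous on the open square and divergence free off four smooth arcs, hence weakly divergence free. It satisfies $V_1V_2\ge k(t)^2$. So for all $a,b\ge0$,
\begin{equation}\label{calib}
\Psi(\sqrt{ab})\ge q(t)-2k(t)\sqrt{ab}\ge q(t)-V_1a-V_2b .
\end{equation}
Both inequalities are equalities for $(a,b)=\nabla H$.

Let $\psi$ be a $C^1$ function with $\psi_Y=V_1$ and $\psi_X=-V_2$. We normalize it to be $0$ on SE, and call $\Lambda$ its constant value on NW. Then $0\le\psi\le\Lambda$. On $\{0<\psi<\Lambda\}$ both components of $V$ are positive, and elsewhere $V=0$. So each level set with value in $(0,\Lambda)$ is totally ordered and consists of increasing $C^1$ curves tangent to $V$. Such a curve tends to the boundary of the square at both ends and avoids NW and SE. It therefore starts in the closure of SW and ends in the closure of NE. By the coarea formula, every $g\in\cH$ with $g\le\kappa$ satisfies
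\begin{equation}\label{flux}
\int V\cdot\nabla g=\int_0^\Lambda\Big(\int_{\{\psi=s\}}\frac V{|V|}\cdot\nabla g\Big)ds\le\kappa\Lambda ,
\end{equation}
with equality for $g=H+\kappa/2$.

\emph{Step 4: the minimizer.} Define $z=1/\int D(t)$ and $\lambda=\kappa\sqrt z$. We will check below that these are the values in the statement. If $h\le\lambda$, then \eqref{Fsup}, \eqref{calib} and \eqref{flux}, applied with $g=h/\sqrt z$, give
\begin{equation}\label{final}
I(\gamma,h)\ge1+\log z-z+z\int\Psi\big(\sqrt{h_xh_y/z}\big)\ge1+\log z-z+z\Big(\int q(t)-\kappa\Lambda\Big).
\end{equation}
By the sufficiency of \eqref{crit}, equality holds for $\rho_*=zD(t)$ and $h_*=\sqrt z(H+\kappa/2)$. So this pair attains $J_1(\lambda)$.

For any other minimizer, equality in \eqref{calib} gives $t_{\sqrt{h_xh_y/z}}=t$ almost everywhere. Then \eqref{crit} gives $\rho=\rho_*$. Equality in \eqref{calib} also gives $\nabla h=\nabla h_*$ almost everywhere on $\{0<\psi<\Lambda\}$. Along almost every level curve of $\psi$, the function $h-h_*$ is therefore nondecreasing. As $h_*$ goes from $0$ to $\lambda$ along the curve and $0\le h\le\lambda$, we get $h=h_*$ there. So $h=h_*$ on $\cL$.

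By \eqref{tail} and the large deviation principle, conditionally on $\LIS(\sigma_n)\le\lambda\sqrt n$, the pair $(\gamma_{\Pi_n},h_{\Pi_n})$ lies in any given neighborhood of the set of minimizers, except with exponentially small probability. The order statistics in the cloud are independent of the conditioning. Hence $\rho_*\,dx\,dy$ is a permuton, and the same concentration holds for $(\gamma_{\sigma_n},h_{\sigma_n})$. Convergence of the profile at each point of $\cL$ follows from monotonicity and the continuity of $h_*$.

It remains to identify $z$. The function $X\mapsto z\int D(t(X,Y))\,dY$ is continuous, so it is identically $1$. As $X\downarrow-\frac12$, the integrand tends to $1$ for $Y>-w$ and to $0$ for $Y<-w$. Therefore
\[
1/z=\tfrac12+w=\kappa-\kappa^2/4,\qquad\lambda^2=\kappa^2z=\frac{4\kappa}{4-\kappa}.
\]
This is a bijection between $\kappa\in(0,2)$ and $\lambda\in(0,2)$, and it gives the values of $\kappa$ and $z$ in the statement. \qed

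\section{Further discussions}
The explicit solution can be checked against \eqref{LSformula}. The total flux crosses the south-west arc, so by \eqref{Aminus},
\[
\Lambda=\int_{A_-}2|\zeta|\,dX=\int_{-\infty}^0\frac{M(\zeta)}\zeta\,d\zeta=2-\kappa+\kappa\log\frac\kappa2 .
\]
Applying the argument of \eqref{final} to profiles with a different upper bound shows that $-\sqrt z\,\Lambda$ is a subgradient of $J_1$ at $\lambda$. Hence
\[
J_1'(\lambda)=\frac\lambda2-\frac2\lambda-\lambda\log\frac{2\lambda^2}{4+\lambda^2}.
\]
Since $J_1(2)=0$, this integrates to the right side of \eqref{LSformula}. We thus recover the formula of Logan and Shepp without Young tableaux.

Some restriction on the cycles is needed in Theorem~\ref{main}. The diagram of an involution is symmetric, so non-symmetric permutons have infinite cost. A permutation with more than $\lambda\sqrt n$ fixed points cannot satisfy $\LIS\le\lambda\sqrt n$. We have not determined the local cost when a positive fraction of the points lie in short cycles. Nor have we treated the lower rows of the Robinson--Schensted shape.

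\end{document}
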